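# Landau level clusters without a sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compactly supported perturbation splits each Landau level into a cluster of eigenvalues. We determine the size of the cluster without assuming that the perturbation has a sign. For every nonzero bounded real compactly supported potential, and all coupling constants outside a set of zero capacity, every cluster obeys the Filonov–Pushnitski capacity asymptotics. We then show that harmonic measure determines how a cluster divides between the two sides of the level. This answers a question of Pushnitski and Rozenblum. In regular geometries we obtain the counting functions up to a bounded or doubly logarithmic error. The method also solves the clustering problem for critical Landau–Dirac shell interactions at every nonzero level, left open by Benhellal, Bruneau and Miranda.

## 1. Introduction

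Identify $\mathbb R^2$ with $\mathbb C$. The Landau Hamiltonian is $H_0=(-i\nabla-\mathbf A)^2$, where $\mathbf A=\frac b2(-x_2,x_1)$ and $b>0$. Its spectrum consists of the infinitely degenerate eigenvalues $\Lambda_q=b(2q+1)$, $q\ge0$.

Let $\mu$ be an isolated point of the essential spectrum of a self-adjoint operator, and fix a small $a>0$. Let $N_\pm(\lambda)$ count the eigenvalues $x$ with $\lambda<\pm(x-\mu)<a$. Put $N=N_++N_-$, and let $s_1\ge s_2\ge\cdots$ be the distances $|x-\mu|$ lying in $(0,a)$. For $c>0$ define
$$\nu_c(\lambda)=\max\{n:\ (bc^2/2)^n/n!\ge\lambda\}.$$
With $\ell=|\log\lambda|$, Stirling's formula gives, as $\lambda\downarrow0$,
$$\nu_c(\lambda)=\frac{\ell}{\log\ell}+\frac{\ell\log\log\ell}{\log^2\ell}+\frac{\ell}{\log^2\ell}\Big(1+\log\frac{bc^2}2+o(1)\Big).$$
It also shows that the following two forms of the *capacity law* are equivalent:
$$\lim_{n\to\infty}(n!\,s_n)^{1/n}=\frac{bc^2}2,\qquad N(\lambda)=\nu_c(\lambda)+o\Big(\frac{\ell}{\log^2\ell}\Big).\tag{1.1}$$

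### Previous results

**Potentials of one sign.** Raikov–Warzel [RW] and Melgaard–Rozenblum [MR] found the leading term $\ell/\log\ell$ for $H_0\pm V$, where $V\ge0$ has compact support. Filonov and Pushnitski [FP] proved (1.1) with $c$ the logarithmic capacity $\operatorname{Cap}(\operatorname{supp}V)$, when the support is Lipschitz and $V$ is bounded away from zero on it. For rough $V\ge0$ and $q=0$ they obtained bounds in terms of two possibly different capacities.

**Potentials of variable sign.** Here cancellation is the difficulty. Most results concern the Toeplitz operator $PVP$, where $P$ projects onto the lowest level. Luecking [Lu] proved that it has infinite rank, without giving a rate. Rozenblum [Ro] obtained lower bounds for radial $V$.

Pushnitski and Rozenblum [PR] gave criteria for finite or infinite negative spectrum. They also treated $V=v_+1_{\Omega_+}-v_-1_{\Omega_-}$, where $v_\pm\asymp1$ and $\Omega_\pm$ are Lipschitz domains with disjoint convex hulls. In that case they proved $\log s_n=-n\log n+O(n)$, and showed that $N_\pm/N$ lies asymptotically between two constants in $(0,1)$. They asked for the optimal constants, which they found only when a Euclidean motion interchanges the two domains.

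**Dirac operators.** Bruneau and Miranda [BM] obtained capacity asymptotics when one sign dominates, so that the clusters are one-sided. Benhellal, Bruneau and Miranda [BBM] proved (1.1) for non-critical shell interactions on one curve, again with one-sided clusters. They left the critical case open.

### New results

Throughout, $V\in L^\infty(\mathbb C)$ is real, compactly supported and not almost everywhere zero. Let $E=\{V\ne0\}$, let $E^*$ be the set of Lebesgue density points of $E$, and put
$$c_V=\sup\{\operatorname{Cap}K:\ K\subset E^*\text{ compact}\}>0 .$$

**Theorem A.** *There is a polar set $\mathcal E\subset\mathbb R$ such that, for every $g\in\mathbb R\setminus\mathcal E$ and every $q\ge0$, the cluster of $H_0+gV$ at $\Lambda_q$ satisfies (1.1) with $c=c_V$. If $V\ge0$, one can take $\mathcal E=\{0\}$.*

Polar sets have Hausdorff dimension zero. Nothing is assumed about the sign or continuity of $V$, or the shape of its support.

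Let $\omega_K$ be the equilibrium measure of a compact set $K$, that is, harmonic measure seen from infinity. For $K\subset E^*$, the measures $\omega_K$ have a weak limit $\omega_V$ as $\operatorname{Cap}K\to c_V$. Indeed, $\frac12(\omega_K+\omega_{K'})$ has energy at least $-\log c_V$, so the energy of $\omega_K-\omega_{K'}$ tends to zero by the parallelogram law. If $c_V=\operatorname{Cap}(\operatorname{supp}V)$, the same argument gives $\omega_V=\omega_{\operatorname{supp}V}$.

Let $E_\pm$ be the essential support of $V_\pm=\max(\pm V,0)$. Let $\widehat E_\pm$ be its union with the bounded components of its complement.

**Theorem B.** *For $H_0+V$ and every $q\ge0$,*
$$1-\omega_V(\widehat E_\mp)\le\liminf_{\lambda\downarrow0}\frac{N_\pm(\lambda)}{\ell/\log\ell}\le\limsup_{\lambda\downarrow0}\frac{N_\pm(\lambda)}{\ell/\log\ell}\le\omega_V(\widehat E_\pm).$$
*In particular, if $\omega_V(\widehat E_+\cap\widehat E_-)=0$, then*
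$$N_\pm(\lambda)=\big(\omega_V(E_\pm)+o(1)\big)\frac{\ell}{\log\ell}.$$

There is no exceptional set of couplings here, and $E_+$ and $E_-$ may touch. Some hypothesis is needed for the limits to exist; see Section 6.

For the next two theorems, let $K$ be a finite union of disjoint closed Lipschitz Jordan domains $K_j$, divided into two groups with unions $K_+$ and $K_-$. We say that the *sharp law* holds if
$$N_\pm(\lambda)=\omega_K(K_\pm)\,\nu_{\operatorname{Cap}K}(\lambda)+\begin{cases}O(1)&\text{if }K_+\text{ or }K_-\text{ is empty},\\ O(\log\ell)&\text{otherwise.}\end{cases}\tag{1.2}$$

**Theorem C.** *Suppose $V=0$ outside $K$. Suppose also that $\pm V\ge c_0\operatorname{dist}(\cdot,\partial K)^\beta$ in $K_\pm$ near $\partial K_\pm$, for some $c_0>0$ and $\beta\ge0$. Then (1.2) holds for $H_0+V$ at every Landau level.*

Theorems B and C also hold, with the same proofs, for the Toeplitz operators $PVP$ on every level. So the optimal constants sought in [PR] are the harmonic measures $\omega_{\Omega_+\cup\Omega_-}(\Omega_\pm)$.

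Finally, let $D_0=\sigma\cdot(-i\nabla-\mathbf A)+m\sigma_3$, with $m\ge0$. Its levels are $\mu_q=\sqrt{2bq+m^2}$ for $q\ge0$ and $\mu_q=-\sqrt{2b|q|+m^2}$ for $q<0$. Assume that $\Sigma=\partial K$ is $C^\infty$, and consider
$$D_{\epsilon,\tau}=D_0+(\epsilon+\tau\sigma_3)\delta_\Sigma ,$$
where $\epsilon,\tau\in C^\infty(\Sigma;\mathbb R)$ and $\epsilon^2\ne\tau^2$ everywhere. Assume that each curve $\partial K_j$ is either *non-critical* ($\epsilon^2-\tau^2\ne4$ everywhere on it) or *critical* ($\epsilon^2-\tau^2\equiv4$ on it).

**Theorem D.** *Fix $q\in\mathbb Z$, with $\mu_q\neq0$ if some curve is critical. Assign $K_j$ to $K_+$ or $K_-$ according to the sign of*
$$\frac{\epsilon+\tau}{4-\epsilon^2+\tau^2}\ \text{ if }\partial K_j\text{ is non-critical},\qquad \mu_q\ \text{ if }\partial K_j\text{ is critical}.$$
*Then (1.2) holds for $D_{\epsilon,\tau}$ at $\mu_q$.*

Thus a single critical shell produces accumulation above the positive levels and below the negative ones, whatever the signs of $\epsilon$ and $\tau$. For a single non-critical shell with smooth coefficients, the remainder $o(\ell/\log^2\ell)$ of [BBM] becomes $O(1)$.

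I do not know whether one can always take $\mathcal E=\{0\}$ in Theorem A. The massless zero level with a critical shell is not treated.

The idea behind Theorem A is as follows. The first-order term $PVP$ has no sign, but the second-order term essentially does: it is the square of an $H^{-1}$ norm. We prove that cancellation cannot make this norm exponentially small on polynomials. Monotonicity in $g$ then prevents the two terms from cancelling each other, outside a polar set of couplings.

## 2. Preliminaries

By scaling, take $b=2$. By magnetic translation, the origin may be chosen freely. Let $\mathcal F$ be the space of entire functions with $\|f\|^2=\int|f|^2e^{-|z|^2}<\infty$. The map
$$Uf=U_qf=(q!)^{-1/2}e^{-|z|^2/2}(\partial-\bar z)^qf$$
is unitary from $\mathcal F$ onto $\ker(H_0-\Lambda_q)$.

Write $\mathcal P_n$ for the polynomials of degree less than $n$, and $\|f\|_K=\sup_K|f|$. A *cofinite* subspace is a closed subspace of finite codimension. For a compact self-adjoint operator $T$, let $n_\pm(\lambda)$ count the eigenvalues of $\pm T$ exceeding $\lambda$. Constants $C$ may change from line to line.

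The *potential* of a measure $\sigma$ is $u_\sigma(z)=\int\log|z-w|\,d\sigma(w)$. We use classical potential theory from [La, Ra, ST]. In particular, for a non-polar compact set $K$:

- $u_{\omega_K}\ge\log\operatorname{Cap}K$ everywhere, with equality on $K$ outside a polar set (Frostman).
- $|f|\le\|f\|_K\,(e^{u_{\omega_K}}/\operatorname{Cap}K)^n$ for polynomials of degree at most $n$ (Bernstein–Walsh).
- Fekete points $z_1,\dots,z_n$ of $K$ equidistribute according to $\omega_K$ and satisfy $\prod_{i<j}|z_i-z_j|^2\ge(\operatorname{Cap}K)^{n(n-1)}$. Their Lagrange polynomials are bounded by $1$ on $K$.

### Two Fock space estimates

These are variants of estimates in [FP], where the method is credited to Parfenov. First,
$$\|f\|^2\le\beta_n\,n!\,(\operatorname{Cap}K)^{-2n}\|f\|_K^2\qquad(f\in\mathcal P_n),\tag{2.1}$$
where $\beta_n=e^{o(n)}$, and $\beta_n=O(1)$ if $\int z\,d\omega_K=0$. Indeed, Jensen's inequality gives
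$$e^{2u_{\omega_K}(z)}\le\int|z-w|^2d\omega_K(w)\le(1+\delta)(|z|^2+C_\delta)$$
for every $\delta>0$, and for $\delta=0$ in the centred case. Now use Bernstein–Walsh and $\int(|z|^2+C)^ne^{-|z|^2}\le\pi e^Cn!$.

Second, for a polynomial $p$ of degree $n$, let $Z(p)\subset\mathcal F$ consist of the functions divisible by $p$. It has codimension $n$. Since $|f(z)|\le e^{|z|^2/2}\|f\|$, the maximum principle gives
$$\sup_{|z|\le\sqrt n}|f/p|\le\frac{e^{n/2}\|f\|}{\min_{|z|=\sqrt n}|p|}\qquad(f\in Z(p)).\tag{2.2}$$

### Reduction to a compact operator

**Lemma 1.** *Suppose $H-\mu=S^*(T\oplus A)S$. Here $T$ is compact and self-adjoint, $A$ is self-adjoint with bounded inverse, and $S^{\pm1}$ are bounded. Then the spectrum of $H$ is discrete in a punctured neighbourhood of $\mu$, and*
$$n_\pm(C\lambda)-C\le N_\pm(\lambda)\le n_\pm(\lambda/C)+C .$$

*Proof.* Let $X=S^*YS$, with $Y$ self-adjoint and $\|S^{\pm1}\|^2\le M$. Suppose $Su\ne0$ lies in the spectral subspace of $Y$ for $(2M\lambda,a/(2M))$. Put $\rho=\langle Xu,u\rangle>0$. Then $\|Xu\|^2\le a\rho/2$ and $\lambda\|u\|^2\le\rho/2$, so
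$$\langle(X-\lambda)u,(X-a)u\rangle\le-\lambda\rho<0 .$$
Hence $\operatorname{rank}1_{(\lambda,a)}(X)\ge\operatorname{rank}1_{(2M\lambda,a/(2M))}(Y)$. The same holds with $X$ and $Y$ interchanged, and with both signs reversed. Apply this with $a<\|A^{-1}\|^{-1}$. ∎

The conclusion survives a finite-rank change of the resolvent of $H$. Also $\nu_c(C\lambda)=\nu_c(\lambda)+O(1)$. It therefore suffices to prove our theorems for $n_\pm$.

Let $H=H_0+V$ and $\mu=\Lambda_q$, and let $P$ project onto $\ker(H_0-\mu)$. On $\operatorname{Ran}P^\perp$, zero is not in the essential spectrum of $P^\perp(H-\mu)P^\perp$. Add the finite-rank projection $\pi_0$ onto its kernel to obtain an invertible operator $A$. Lemma 1 applies to $H+\pi_0$, with
$$S=I+A^{-1}P^\perp VP,\qquad T=P(V-VA^{-1}P^\perp V)P .$$
Define
$$t[f_1,f_2]=\langle TUf_1,Uf_2\rangle,\qquad t[f]=t[f,f],\qquad [f]=\|H_0^{-1/2}VUf\|_{L^2}.$$
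Note that $[f]^2\le C\int|V||Uf|^2$.

Put $w=(I-VA^{-1}P^\perp)VUf_1$, which vanishes off $E$. Since $H_0^{1/2}A^{-1}P^\perp$ is bounded,
$$t[f_1,f_2]=\langle w,Uf_2\rangle,\qquad\|H_0^{-1/2}w\|\le C[f_1],\qquad\|w\|\le C\|VUf_1\|.\tag{2.3}$$
The operator $|V|^{1/2}A^{-1}P^\perp|V|^{1/2}$ is compact. So there is a cofinite subspace $\mathcal F_0\subset\mathcal F$ on which
$$\Big|t[f]-\int V|Uf|^2\Big|\le\frac12\int|V||Uf|^2.\tag{2.4}$$
The form of $PVP$ also satisfies (2.3) and (2.4), with $w=VUf_1$.

The next lemma abstracts an argument of [PR]. It applies to the form $t$ of any compact self-adjoint operator, and hence also to $-t$.

**Lemma 2.** *Let $L$ be a finite-dimensional subspace and $Z$ a closed subspace of codimension $k$. Suppose that for $f_1\in L\setminus\{0\}$ and $f_2\in Z$,*
$$t[f_1]>\lambda\|f_1\|^2,\qquad|t[f_1,f_2]|^2\le\tfrac\lambda{12}\,t[f_1]\|f_2\|^2,$$
*and that $|t[f_2]|\le\frac\lambda{12}\|f_2\|^2$ on $Z$. Then $n_+(\lambda)\ge\dim L$ and $n_-(\lambda)\le k-\dim L$.*

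*Proof.* The first claim is the min–max principle. For the second, note that $L\cap Z=\{0\}$ and $2|t[f_1,f_2]|\le\frac12t[f_1]+\frac\lambda6\|f_2\|^2$. Hence
$$t[f_1+f_2]\ge\tfrac\lambda2\|f_1\|^2-\tfrac\lambda4\|f_2\|^2\ge-\tfrac\lambda2\|f_1+f_2\|^2$$
on $L+Z$, which has codimension $k-\dim L$. ∎

## 3. No exponential cancellation

In Sections 3–6, put $c=c_V$ and $m_n=c^{2n}/n!$.

**Lemma 3.** *Let $K\subset E^*$ be compact and non-polar, and let $\delta>0$. For all large $n$ and all $f\in\mathcal P_n$,*
$$\|f\|_K\le e^{\delta n}[f].$$

*Proof.* Otherwise there are $f_n\in\mathcal P_n$, along a sequence $n\to\infty$, with $\|f_n\|_K=1$ and $[f_n]\le e^{-\delta n}$.

By Bernstein–Walsh, the subharmonic functions $u_n=n^{-1}\log|f_n|$ are locally uniformly bounded above. Also $\sup_Ku_n=0$. By compactness and Hartogs' lemma [H1, Theorem 4.1.9], a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $u$ with $\sup_Ku\ge0$.

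Choose $\alpha\in(-\delta,0)$ such that $\{u=\alpha\}$ has area zero. We will show that $V=0$ almost everywhere on $\{u>\alpha\}$, by testing $VUf_n$ against a truncation of $1/Uf_n$. We work in a fixed open disc containing $\operatorname{supp}V$.

*Step 1: estimates away from the zeros.* Let $d_n$ be the distance to the zeros of $f_n$, truncated at $1$. The set $\{d_n<2/n\}$ has area $O(1/n)$. On $\{d_n\ge1/n\}$ we have $|f_n^{(j)}/f_n|\le n^{2j}$. Put
$$W_n=\frac{(\partial-\bar z)^qf_n}{f_n}=\sum_{j=0}^q\binom qj(-\bar z)^{q-j}\frac{f_n^{(j)}}{f_n}.$$
On $\{d_n\ge1/n\}$, the derivatives of $W_n$ of order at most $q+1$ are $O(n^{4q+2})$, and $\bar\partial^qW_n=(-1)^qq!$.

We claim that $|W_n|\ge2n^{-M}$ outside a set of area $o(1)$, where $M=q(4q+4)+1$. This is clear for $q=0$.

For $q\ge1$, tile the plane by squares of side $r=n^{-4q-4}$. On a square $z_0+r[0,1]^2$ meeting $\{d_n\ge2/n\}$, Taylor's formula gives
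$$r^{-q}W_n(z_0+r\zeta)=Y(\zeta)+O(n^{-2}).$$
Here $Y$ is a polynomial in $\zeta,\bar\zeta$ of degree at most $q$, with $\bar\partial^qY=(-1)^qq!$. Thus $\sup_{[0,1]^2}|Y|$ is bounded below by a positive constant depending only on $q$. The Remez inequality [BG] states that
$$\big|\{\zeta\in[0,1]^2:|Y(\zeta)|\le s\}\big|\le C_q\big(s/\sup\nolimits_{[0,1]^2}|Y|\big)^{1/q}.$$
Take $s=3/n$ and sum over the squares. This proves the claim.

*Step 2: the test function.* Let $\theta:\mathbb R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$\chi_n=\theta(nd_n)\,\theta(e^{-\alpha n}|f_n|)\,\theta(n^M|W_n|).$$
By Step 1, $\chi_n\to1_{\{u>\alpha\}}$ in measure, and $|\nabla\chi_n|\le n^C$. Where $\chi_n\ne0$, we have $|Uf_n|\ge n^{-C}e^{\alpha n}$ and $|\nabla Uf_n|\le n^C|Uf_n|$.

Let $\psi$ be smooth and compactly supported in the disc. Then $\varphi_n=\psi\chi_n/Uf_n$ satisfies $\|\varphi_n\|_{W^{1,\infty}}\le n^Ce^{-\alpha n}$. Therefore
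$$\Big|\int V\psi\chi_n\Big|=\Big|\int(VUf_n)\varphi_n\Big|\le[f_n]\,\|H_0^{1/2}\overline{\varphi_n}\|\le n^Ce^{-(\delta+\alpha)n}\to0 .$$
It follows that $V1_{\{u>\alpha\}}=0$, that is, $u\le\alpha$ almost everywhere on $E$.

Since $u$ is locally bounded above, the sub-mean inequality on shrinking discs gives $u\le\alpha$ at every density point of $E$. This contradicts $\sup_Ku\ge0$. ∎

Combine the lemma with (2.1), taking $\operatorname{Cap}K$ close to $c$. For every $\delta>0$ and all large $n$ we get
$$[f]^2\ge e^{-\delta n}m_n\|f\|^2\qquad(f\in\mathcal P_n).\tag{3.1}$$

## 4. Small polynomials and a counting principle

The first lemma is a standard use of Hörmander's $L^2$ estimate.

**Lemma 4.** *Let $\sigma$ be a probability measure on $\{|z|\le\rho\}$. For each $k\ge2$ there is a monic polynomial $p$ of degree $k$ with*
$$\int_{|z|<\rho+1}|p|^2e^{-2(k-2)u_\sigma}\le C_\rho .$$

*Proof.* The function $F=z^k\exp\big(k\int\log(1-w/z)\,d\sigma(w)\big)$ is holomorphic for $|z|>\rho$, and $|F|=e^{ku_\sigma}$. Let $\chi$ be smooth, equal to $0$ for $|z|\le\rho+1$ and to $1$ for $|z|\ge\rho+2$. Since $u_\sigma$ is subharmonic, [H2, Theorem 4.4.2] gives a solution of $\bar\partial v=F\bar\partial\chi$ with
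$$\int\frac{|v|^2e^{-2(k-2)u_\sigma}}{(1+|z|^2)^2}\le\int|F\bar\partial\chi|^2e^{-2(k-2)u_\sigma}=\int|\bar\partial\chi|^2e^{4u_\sigma}\le C_\rho .$$
Near infinity $v$ is holomorphic, so this bound forces $v=O(|z|^{k-2})$. Take $p=\chi F-v$. ∎

Define $\|f\|_{q,E}^2=\sum_{j\le q}\int_E|f^{(j)}|^2$.

**Lemma 5.** *Let $\delta>0$. For all large $k$ there is a monic polynomial $p_k$ of degree $k$ with $\|p_k\|_{q,E}^2\le e^{\delta k}c^{2k}$, such that for $f_1\in\mathcal P_k$ and $f_2\in Z(p_k)$,*
$$|t[f_2]|\le e^{\delta k}m_k\|f_2\|^2,\qquad|t[f_1,f_2]|^2\le e^{\delta k}m_k[f_1]^2\|f_2\|^2 .$$

*Proof.* Let $B=\{|z|<\rho\}$ contain $\operatorname{supp}V$. By Lemma 3 and Bernstein–Walsh, there is $M>0$ such that for large $k$,
$$\|VUf_1\|\le e^{Mk}[f_1]\qquad(f_1\in\mathcal P_k).\tag{4.1}$$

*An observation.* Let $G\subset B$ be a Borel set of positive area, all of whose compact subsets have capacity at most $\kappa$. Then some probability measure on $\overline B$ has potential at most $\log\kappa$ almost everywhere on $G$.

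To see this, exhaust $G$ up to a null set by increasing compact sets, and take a weak limit of their equilibrium measures. The potentials converge in $L^1_{\rm loc}$, and Frostman's theorem gives the claim.

*Decomposition of $E$.* Applying the observation to $E^*$ gives a probability measure $\sigma$ with $u_\sigma\le\log c$ almost everywhere on $E$. Let $\eta,\kappa>0$. By Cartan's quasi-continuity theorem [La, Chapter III], there is a nonempty open set $G\subset B$ of capacity less than $\kappa$ such that $u_\sigma$ restricted to $\operatorname{supp}V\setminus G$ is continuous. The set
$$K'=\{z\in\operatorname{supp}V\setminus G:\ u_\sigma(z)\le\log c\}$$
is compact, and $E\subset K'\cup G$ up to a null set.

We have $\operatorname{Cap}K'\le c$. Indeed, if $K'$ is non-polar, then
$$\log\operatorname{Cap}K'\le\int u_{\omega_{K'}}\,d\sigma=\int u_\sigma\,d\omega_{K'}\le\log c .$$
Choose a compact neighbourhood $K''\subset B$ of $K'$ with capacity less than $ce^\eta$.

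*The polynomial.* Let $l=\lceil\eta k\rceil$. The observation and Lemma 4 give a monic $h$ of degree $l$ with $\|h\|_{L^2(G)}\le C\kappa^{l-2}$. Move each zero of $h$ to the nearest point of $\overline B$; this does not increase $|h|$ on $B$.

Let $p_k$ be $h^{q+1}$ times the Chebyshev polynomial of $K''$ of degree $k-(q+1)l$. Its zeros lie in $\overline B$. For large $k$,
$$\|p_k\|_{K''}\le(ce^{C_1\eta})^k,\qquad|p_k^{(j)}|\le C_1^k|h|\ \text{ on }B\quad(j\le q),$$
where $C_1$ depends only on $\rho,c,q$. Fix $\eta$ much smaller than $\delta/C_1$ and $1/(q+1)$. Then take $\kappa$ so small that, for large $k$,
$$\|p_k^{(j)}\|_{L^2(G)}\le c^ke^{-(M+1)k}\qquad(j\le q).$$
Together with Cauchy's estimates on $K'$, this proves the bound on $\|p_k\|_{q,E}$.

*The form.* Let $f_2\in Z(p_k)$. By (2.2), $|f_2/p_k|\le e^{O(\sqrt k)}(k!)^{-1/2}\|f_2\|$ on $\{|z|\le\rho+1\}$. Choose a smooth cutoff $\chi$, supported in the interior of $K''$ and equal to $1$ on $K'$. For large $k$,
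$$\|H_0^{1/2}\chi Uf_2\|\le e^{\delta k/3}m_k^{1/2}\|f_2\|,\qquad\|(1-\chi)Uf_2\|_{L^2(E)}\le e^{-Mk}m_k^{1/2}\|f_2\| .$$
The bound on $t[f_2]$ follows because $|t[f_2]|\le C\|Uf_2\|_{L^2(E)}^2$. For $t[f_1,f_2]$, insert this splitting of $Uf_2$ into (2.3), and use (4.1) for the second piece. ∎

**Corollary 6.** *Let $\delta>0$ and $\lambda_n=e^{-3\delta n}m_n$. For all large $n$ the following holds. If $\pm t[f]\ge e^{-\delta n}[f]^2$ on a subspace $L\subset\mathcal P_n$, then*
$$n_\pm(\lambda_n)\ge\dim L,\qquad n_\mp(\lambda_n)\le n+\frac{8\delta n}{\log n}-\dim L .$$
*Moreover, $\nu_c(\lambda_n)=n+(3\delta+o(1))n/\log n$.*

*Proof.* By (3.1), $\pm t[f]\ge e^{-2\delta n}m_n\|f\|^2$ on $L$. Let $k=n+\lceil7\delta n/\log n\rceil$. Then
$$e^{\delta k+\delta n}m_k\le e^{-5\delta n+o(n)}m_n\le\lambda_n/12 .$$
By Lemma 5, Lemma 2 applies with $Z=Z(p_k)$. The last assertion follows from $m_{j+1}/m_j=c^2/(j+1)$. ∎

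## 5. Proof of Theorem A

Fix $q$, and let $t$ be the form belonging to the potential $gV$, where $g\ne0$. We keep the notation $[f]$ for the norm defined by $V$; this changes only constants. It suffices to prove the following statement.

**(∗)** *For every large cube $n$ there are subspaces $L_\pm\subset\mathcal P_n$ such that $\pm t[f]\ge e^{-o(n)}[f]^2$ on $L_\pm$ and $\dim L_++\dim L_-\ge n-O(n^{3/4})$.*

Indeed, Corollary 6 then gives
$$n-O(n^{3/4})\le n_+(\lambda_n)+n_-(\lambda_n)\le n+\frac{16\delta n}{\log n}+O(n^{3/4}).$$
Consecutive cubes differ by $O(n^{2/3})$, the counting functions are monotone, and $\delta$ is arbitrary. So (1.1) follows.

If $V\ge0$, then (∗) holds for every $g\ne0$ by (2.4). Take $\mathcal P_n\cap\mathcal F_0$ for one subspace and $\{0\}$ for the other.

For general $V$ we use monotonicity in the coupling constant, in the spirit of Wegner's estimate [W].

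**Step 1: monotonicity.** Let $R=(H_0-\Lambda_q)^{-1}P^\perp$. Since $RV$ is compact, $I+gRV$ is invertible for $g$ outside a discrete set $\mathcal D$. For such $g$ we have $\pi_0=0$ and $A^{-1}P^\perp=(I+gRV)^{-1}R$. Hence $t=g\,k_g$, where
$$k_g[f]=\langle V(I+gRV)^{-1}Uf,Uf\rangle .$$
Fix a compact interval $J\subset\mathbb R\setminus(\mathcal D\cup\{0\})$ of length at most $1$. Put $y=VUf$ and
$$w=V(I+gRV)^{-1}Uf=y-gV(I+gRV)^{-1}Ry .$$
The operator $V(I+gRV)^{-1}$ is self-adjoint, so differentiation gives
$$\partial_gk_g[f]=-\langle Rw,w\rangle .$$

Uniformly for $g\in J$, we have $\|Ry\|+\|w-y\|\le C\|H_0^{-1}y\|$. The spectral theorem gives $|R-H_0^{-1}|\le CH_0^{-2}$. Therefore
$$\langle Rw,w\rangle\ge[f]^2-C\|H_0^{-1}y\|^2 .$$
Take a real $\chi\in C_c^\infty$ equal to $1$ on $\operatorname{supp}V$. Then $H_0^{-1}y=(H_0^{1/2}\chi H_0^{-1})^*H_0^{-1/2}y$, and $H_0^{1/2}\chi H_0^{-1}$ is compact by Rellich's theorem. So there is a cofinite subspace $\mathcal F_1$, independent of $g\in J$, on which
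$$\partial_gk_g[f]\le-\tfrac12[f]^2 .\tag{5.1}$$

**Step 2: the exceptional set.** By (3.1), $[\,\cdot\,]$ is a Hilbert norm on $\mathcal P_n\cap\mathcal F_1$, which has dimension $n-O(1)$. Let $e_{j,n}(g)$ be the ordered eigenvalues of $k_g$ on this space, relative to this norm. They are continuous in $g$. By (5.1) and min–max,
$$e_{j,n}(g')-e_{j,n}(g)\le-\tfrac12(g'-g)\qquad(g<g'\text{ in }J).$$
Let $g_{j,n}$ minimise $|e_{j,n}|$ on $J$. Then
$$|e_{j,n}(g)|\ge\tfrac12|g-g_{j,n}|\qquad(g\in J).\tag{5.2}$$
Consider
$$\Theta(g)=\sum_{n\text{ a cube}}n^{-3/2}\sum_j\log\frac1{|g-g_{j,n}|}.$$
This is minus the potential of a measure on $J$ of mass at most $\sum_ii^{-3/2}<\infty$. Hence $\Theta$ is finite outside a polar set.

Let $g\in J$ with $\Theta(g)<\infty$. All terms of the series are nonnegative. So for each cube $n$, at most $\Theta(g)n^{3/4}$ indices $j$ satisfy $|g-g_{j,n}|<e^{-n^{3/4}}$. For the other indices, (5.2) gives $|e_{j,n}(g)|\ge\frac12e^{-n^{3/4}}$. Divide the corresponding eigenvectors according to the sign of $g\,e_{j,n}(g)$. Their spans satisfy (∗).

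Finally, take the union of the exceptional sets over all $q$ and countably many intervals $J$, together with the sets $\mathcal D\cup\{0\}$. This union is polar. ∎

## 6. Proof of Theorem B

We construct a large subspace on which $t$ is positive. Multiplication by a separating polynomial appears in [PR]. The comparison of norms through determinants is in the spirit of [BB].

Put $\alpha=\omega_V(\widehat E_-)$ and fix $\delta>0$. Suppose first that $E_-\ne\emptyset$. Choose a bounded open set $O\supset\widehat E_-$ with $\omega_V(\overline O)<\alpha+\delta$. By Hilbert's lemniscate theorem [Ra, §5.5], after taking a power, there is a polynomial $h$ of some degree $d$ with
$$|h|\le e^{-1}\text{ on }E_-,\qquad|h|\ge1\text{ outside }O .$$
Set $\eta=\delta^2/(2d)$. Choose a compact $K\subset E^*$ with $\operatorname{Cap}K\ge ce^{-\eta}$ and $\omega_K(\overline O)<\alpha+\delta$. Let $z_1,\dots,z_n$ be Fekete points of $K$, and put $|f|_n^2=\sum_i|f(z_i)|^2$.

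Let $\rho_1,\dots,\rho_n$ be the eigenvalues of $\|\cdot\|_{q,E}^2$ relative to $|\cdot|_n^2$ on $\mathcal P_n$. Lemma 3 gives $\min_j\rho_j\ge e^{-o(n)}$.

The product of the $\rho_j$ is a ratio of Gram determinants. Compute it in a basis of monic polynomials of degrees $0,\dots,n-1$. By Hadamard's inequality and Lemma 5, with arbitrarily small parameter, the numerator is at most $c^{n^2}e^{o(n^2)}$. The denominator is $\prod_{i<j}|z_i-z_j|^2$. Thus
$$\sum_j\log\rho_j\le\eta n^2+o(n^2).$$
So for large $n$, at most $\delta n$ of the $\rho_j$ exceed $e^{2\eta n/\delta}=e^{\delta n/d}$.

Also, at most $(\alpha+\delta)n$ of the points $z_i$ lie in $O$. Hence there is a subspace $X\subset\mathcal P_n$ of dimension at least $(1-\alpha-2\delta)n$ whose elements vanish at those points and satisfy $\|f\|_{q,E}^2\le e^{\delta n/d}|f|_n^2$.

Let $l=\lceil\delta n/d\rceil$ and $n'=n+ld$. For $f\in X$ put $F=h^lf\in\mathcal P_{n'}$. Leibniz' rule gives
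$$\int V_-|UF|^2\le Cl^{2q}e^{-2l}\|f\|_{q,E}^2\le Cl^{2q}e^{-\delta n/d}|f|_n^2 .$$
Since $|h|\ge1$ at every $z_i$ where $f\neq0$, Lemma 3 gives
$$|f|_n^2\le n\|F\|_K^2\le e^{o(n)}\int|V||UF|^2 .$$
Therefore $\int V_-|UF|^2=o(1)\int|V||UF|^2$. By (2.4), on $L=h^lX\cap\mathcal F_0$,
$$t[F]\ge\tfrac14\int|V||UF|^2\ge C^{-1}[F]^2 .$$
If $E_-=\emptyset$, the same inequality holds with $n'=n$ and $L=\mathcal P_n\cap\mathcal F_0$.

Apply Corollary 6 at the indices $n'$, which have bounded gaps, and let $\delta\to0$. We obtain
$$\liminf_{\lambda\downarrow0}\frac{n_+(\lambda)}{\nu_c(\lambda)}\ge1-\alpha,\qquad\limsup_{\lambda\downarrow0}\frac{n_-(\lambda)}{\nu_c(\lambda)}\le\alpha .$$
Reversing the signs gives the other two inequalities.

The measure $\omega_V$ is carried by $E_+\cup E_-$. If $\omega_V(\widehat E_+\cap\widehat E_-)=0$, it follows that $\omega_V(\widehat E_\pm)=\omega_V(E_\pm)$ and that these two numbers sum to $1$. This gives the last assertion. ∎

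**The limits need not exist for general $V\in C_c^\infty$.** Fix $q$. Take radial bumps $\psi_j\ge0$ supported on disjoint annuli whose radii increase to $1$, and put $V_k=\sum_{j\le k}(-1)^ja_j\psi_j$ with small $a_j>0$.

By Theorem B, the pair $(N_+,N_-)/(\ell/\log\ell)$ for $V_k$ tends to $(1,0)$ or $(0,1)$, according to the parity of $k$. Choose $\lambda^{(k)}<1/k$ at which it is within $1/k$ of that limit, with $\Lambda_q\pm\lambda^{(k)}$ outside the spectrum. Then choose all later $a_j$ so small that these counts are unchanged and the series converges in $C^\infty$. For the sum, both $(1,0)$ and $(0,1)$ are limit points.

## 7. The sharp law

Let $K=K_+\cup K_-$ be as in (1.2). Now put $c=\operatorname{Cap}K$ and $m_n=c^{2n}/n!$. Choose the origin so that $\int z\,d\omega_K=0$. Write $\|f\|_{C^k(K)}=\sum_{j\le k}\|f^{(j)}\|_K$.

The Green function of the exterior of the continuum $K_j$ is at most $C\operatorname{dist}(\cdot,K_j)^{1/2}$. Bernstein–Walsh and Cauchy's estimates therefore give the Markov inequality
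$$|f^{(i)}(z)|\le C_in^{2i}\|f\|_{K_j}\qquad\big(f\in\mathcal P_n,\ \operatorname{dist}(z,K_j)\le n^{-2}\big).\tag{7.1}$$

**Proposition 7.** *Let $t$ be the form of a compact self-adjoint operator on $\mathcal F$. Suppose there are constants $k,C$ and a cofinite subspace $\mathcal F_0$ such that:*

*(a) $|t[f_1,f_2]|\le C\|f_1\|_{C^k(K)}\|f_2\|_{C^k(K)}$ for all $f_1,f_2\in\mathcal F$;*

*(b) $\pm t[f]\ge n^{-C}\|f\|_{K_\pm}^2-n^C\|f\|_{K_\mp}^2$ for large $n$ and $f\in\mathcal P_n\cap\mathcal F_0$.*

*Then $n_\pm$ satisfy (1.2). Norms over the empty set are understood to be zero.*

*Proof.* **Step 1: Fekete points.** Apply Lemma 4 to $\omega_K$, and use the mean value inequality on discs of radius $n^{-2}$. This gives a monic polynomial $p$ of degree $n$ with $\|p\|_K\le Cn^2c^n$.

Interpolate $p$ at $n+1$ Fekete points $z_0,\dots,z_n$ of $K$. Comparing leading coefficients, some Lagrange polynomial has leading coefficient of modulus at least $((n+1)\|p\|_K)^{-1}$. After relabelling, $p_n=\prod_{i=1}^n(z-z_i)$ therefore satisfies $\|p_n\|_K\le Cn^3c^n$.

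The function $v=\log|p_n|-nu_{\omega_K}$ is harmonic outside $K$, including at infinity, where it vanishes. It is bounded above by $C\log n$. By Harnack's inequality, $v$ and $\nabla v$ are $O(\log n)$ outside any fixed neighbourhood of $K$. Computing the flux of $v$ around each $K_j$ gives
$$\#\{i:z_i\in K_\pm\}=n\,\omega_K(K_\pm)+O(\log n).\tag{7.2}$$
Since $u_{\omega_K}=\log|z|+O(|z|^{-2})$, we also have $|p_n|\ge n^{n/2-C}$ on $|z|=\sqrt n$. By (2.2) and (7.1),
$$\|f\|_{C^k(K)}^2\le n^Cm_n\|f\|^2\qquad(f\in Z(p_n)).\tag{7.3}$$

**Step 2: subspaces of one sign.** Suppose both $K_\pm$ are nonempty. By Runge's theorem, there is a polynomial $h$ with $|h|\ge1$ on $K_+$ and $|h|\le\frac12$ on $K_-$.

Let $f\in\mathcal P_{n+1}$ vanish at the Fekete points in $K_-$. Lagrange interpolation gives $\|f\|_K\le(n+1)\|f\|_{K_+}$. So $F=h^lf$ satisfies
$$\|F\|_{K_-}\le(n+1)2^{-l}\|F\|_{K_+}.$$
Take $l$ to be a large multiple of $\log n$. If $F\in\mathcal F_0$, then (b) gives $t[F]\ge n^{-C}\|F\|_K^2$. The same construction works for the other sign.

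Shift $n$ by $O(\log n)$, and use (7.1), (7.2) and (2.1). For every large $n$ we obtain subspaces $L_\pm\subset\mathcal P_n$ with $\dim L_\pm\ge n\,\omega_K(K_\pm)-O(\log n)$, whose nonzero elements satisfy
$$\pm t[f]\ge n^{-C_2}\|f\|_{C^k(K)}^2>n^{-C_2-1}m_n\|f\|^2.\tag{7.4}$$
If $K_-=\emptyset$, take instead $L_+=\mathcal P_n\cap\mathcal F_0$ and $L_-=\{0\}$, so that the error in the dimension is $O(1)$. The case $K_+=\emptyset$ is symmetric.

**Step 3: counting.** Let $\lambda_n=n^{-C_2-1}m_n$. We have $m_{n+r}\le(c^2/n)^rm_n$. By (a), (7.3) and (7.4), Lemma 2 therefore applies to $\pm t$, $L_\pm$ and $Z(p_{n+r})$, for a large fixed $r$. Thus
$$\dim L_\pm\le n_\pm(\lambda_n)\le n+r-\dim L_\mp .$$
Since $\nu_c(\lambda_n)=n+O(1)$, monotonicity completes the proof. ∎

### Proof of Theorem C

Condition (a) follows from (2.3), with $k=q$. We check (b) for the upper sign; the other is symmetric.

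Write the mean value property of $f$ using a smooth radial bump. Substitute $f=\frac{(-1)^q}{q!}\bar\partial^q(\partial-\bar z)^qf$ and integrate by parts. This gives
$$|f(z)|\le Cr^{-q-1}\|Uf\|_{L^2(B(z,r))}\qquad(z\in K,\ r\le1).\tag{7.5}$$
Let $\mathcal C$ be a collar of $\partial K_+$ in $K_+$ on which the assumed lower bound for $V$ holds. Put $K^0=\overline{K_+\setminus\mathcal C}$ and $I[f]=\int_{\mathcal C}V|Uf|^2$. By (2.4), on $\mathcal F_0$,
$$t[f]\ge\tfrac12I[f]-C\|f\|_{C^q(K^0)}^2-C\|f\|_{C^q(K_-)}^2 .$$

By (7.5) and the maximum principle, $|f|^2\le CI[f]$ on a fixed neighbourhood of $K^0$. Require $f,\dots,f^{(q)}$ to vanish on a sufficiently fine finite net in $K^0$. On this cofinite subspace, Cauchy's estimates bound the middle term by $\frac14I[f]$. For $f\in\mathcal P_n$, (7.1) bounds the last term by $n^C\|f\|_{K_-}^2$.

Let $z_0\in\partial K_+$ maximise $|f|$ on $K_+$. By (7.1), $|f|\ge\frac12\|f\|_{K_+}$ within a distance comparable to $n^{-2}$ of $z_0$. Since the boundary is Lipschitz, there is a point $z$ within that distance with $B(z,2r)\subset\mathcal C$ and $r\asymp n^{-2}$. On $B(z,r)$ we have $V\ge c_0r^\beta$. So (7.5) gives $I[f]\ge n^{-C}\|f\|_{K_+}^2$, which proves (b). ∎

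## 8. Proof of Theorem D

### Facts from [BBM]

The operator $D_{\epsilon,\tau}$ acts as the Dirac expression off $\Sigma$. Its domain consists of those $v\in L^2$ for which this expression is in $L^2$ and whose interior and exterior traces $v_\pm\in H^{-1/2}(\Sigma)$ satisfy
$$\tfrac12(\epsilon+\tau\sigma_3)(v_++v_-)+i\sigma\cdot\mathbf n\,(v_+-v_-)=0 .$$
Here $\mathbf n$ is the outward normal. For one curve this operator is self-adjoint [BBM, Theorems 4.2 and 6.2]. For several curves the same follows by a partition of unity that is constant near each curve.

Let $\gamma:\operatorname{dom}D_0\to H^{1/2}(\Sigma)$ be the trace map. For $z\notin\operatorname{spec}D_0$ put
$$\Phi_z=\big(\gamma(D_0-\bar z)^{-1}\big)^*,\qquad\Pi_z=\operatorname{diag}\Big(\frac1{\epsilon+\tau},\frac1{\epsilon-\tau}\Big)+\mathscr C_z .$$
Here $\mathscr C_z$ is the principal value operator on $\Sigma$ whose kernel is that of $(D_0-z)^{-1}$.

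The jump formula [BBM, Proposition 2.11 and Remark 6.3] shows that the domain consists exactly of the functions
$$v=u+\Phi_z\xi,\qquad u\in\operatorname{dom}D_0,\quad\xi\in H^{-1/2}(\Sigma),\quad\gamma u+\Pi_z\xi=0.\tag{8.1}$$
The density $\xi$ is determined by the jump of $v$. Moreover, $\Phi_z-\Phi_{z'}$ maps into $\operatorname{dom}D_0$ and has trace $\Pi_z-\Pi_{z'}$.

By [BBM, Lemma 2.1] and the series for the Kummer functions, the resolvent kernel has the form
$$\frac i{2\pi}\frac{\sigma\cdot(x-y)}{|x-y|^2}F(x,y)-\frac{\log|x-y|}{2\pi}M_z(x,y)+\widetilde M_z(x,y).\tag{8.2}$$
The scalar $F$ and the matrices $M_z,\widetilde M_z$ are smooth, and holomorphic in $z$. On the diagonal, $F(x,x)=1$ and $M_z(x,x)=z+m\sigma_3$.

### Removing the pole

Let $\mu=\mu_q$, let $P$ be its eigenprojection for $D_0$, and put $R=(D_0-\mu)^{-1}P^\perp$. Let $\Psi$ and $\Pi$ be the averages of $\Phi_z$ and $\Pi_z$ over a small circle centred at $\mu$.

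Then $\Psi=(\gamma R)^*$ and $\Pi$ is formally self-adjoint. The description (8.1) remains valid with $\Psi,\Pi$ in place of $\Phi_z,\Pi_z$. The average of $(z-\mu)\Phi_z$ is $-G$, where $G=(\gamma P)^*$. Hence
$$(D_{\epsilon,\tau}-\mu)(u+\Psi\xi)=(D_0-\mu)u-G\xi.\tag{8.3}$$

### The boundary operator

We use a Schur complement, as in [BBM, Section 6]. By (8.2), $\Pi$ is a classical pseudodifferential operator whose entries between different curves are smoothing.

Parametrise a curve by arclength as $x(s)\in\mathbb C$. Near the diagonal, $F(x(s),x(s'))/(x(s)-x(s'))$ differs from $1/(\dot x(s)(s-s'))$ by a smooth function. Thus, modulo operators of order $-2$,
$$\Pi\equiv\begin{pmatrix}\frac1{\epsilon+\tau}+(\mu+m)\mathsf S&\frac12\mathsf J\\[2pt]\frac12\mathsf J^*&\frac1{\epsilon-\tau}+(\mu-m)\mathsf S\end{pmatrix}.$$
Here $\mathsf S$ has order $-1$ and principal symbol $1/(2|\zeta|)$. The operator $\mathsf J$ is $1/\dot x$ times the Fourier multiplier $\operatorname{sgn}\zeta$, with $\operatorname{sgn}0=1$. It is unitary, and it commutes with smooth multiplication operators modulo smoothing operators.

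The entry $\Pi_{22}$ is elliptic. Its parametrix satisfies $Q\equiv(\epsilon-\tau)-(\mu-m)(\epsilon-\tau)^2\mathsf S$ modulo order $-2$. So, again modulo order $-2$,
$$\Delta:=\Pi_{11}-\Pi_{12}Q\Pi_{21}\equiv\frac{4-\epsilon^2+\tau^2}{4(\epsilon+\tau)}+\Big(\mu+m+\frac{(\epsilon-\tau)^2}4(\mu-m)\Big)\mathsf S .$$

On a non-critical curve, $\Delta$ is elliptic of order $0$. On a critical curve the first term vanishes. The bracket is then nonzero and has the sign of $\mu$, because $|\mu|\ge m$ and $\mu\ne0$. So $\Delta$ is elliptic of order $-1$ there. In both cases its principal symbol has the sign specified in Theorem D.

Let $\Delta'$ be a parametrix of $\Delta$. Then $\Pi$ has the two-sided parametrix
$$\begin{pmatrix}1\\-Q\Pi_{21}\end{pmatrix}\Delta'\begin{pmatrix}1&-\Pi_{12}Q\end{pmatrix}+\begin{pmatrix}0&0\\0&Q\end{pmatrix}.\tag{8.4}$$
Consequently $\ker\Pi$ is finite-dimensional and consists of smooth functions. Let $\pi_0$ be the orthogonal projection onto it. By formal self-adjointness and the Fredholm alternative, $\Pi+\pi_0$ is invertible on distributions. Its inverse $\Xi$ equals (8.4) modulo smoothing operators. In particular, $\Xi:H^{1/2}\to H^{-1/2}$ is bounded.

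### Factorisation

Define $\widetilde D$ by (8.3), with the boundary condition $\gamma u+(\Pi+\pi_0)\xi=0$, that is, $\xi=-\Xi\gamma u$. Write $u=\phi+Rh$ with $\phi\in\operatorname{Ran}P$ and $h\in\operatorname{Ran}P^\perp$. Introduce the bounded operators
$$T=G\Xi G^*,\qquad\Gamma=-\Psi\Xi G^*,\qquad Y=R-\Psi\Xi\Psi^* .$$
Then
$$v=\phi+\Gamma\phi+Yh,\qquad(\widetilde D-\mu)v=T\phi+h-\Gamma^*h .$$
The operator $Y$ is self-adjoint on $\operatorname{Ran}P^\perp$. It is injective, because $v$ determines $u$. Therefore
$$\widetilde D-\mu=S^*(T\oplus Y^{-1})S,\qquad S=I-\Gamma P,\qquad S^{-1}=I+\Gamma P .$$

In particular, $\widetilde D$ is self-adjoint. It agrees with $D_{\epsilon,\tau}$ on $\{\pi_0\xi=0\}$, which has finite codimension in both domains. So their resolvents differ by an operator of finite rank. The operator $T$ is compact, because $\gamma P$ maps boundedly into every $H^s(\Sigma)$. Lemma 1 now reduces Theorem D to the study of $T$.

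### The effective form

The space $\operatorname{Ran}P$ is parametrised unitarily by
$$f\in\mathcal F\ \longmapsto\ \phi=(\kappa_1U_{|q|}f,\ \kappa_2U_{|q|-1}f),$$
with constants $\kappa_1\ne0$ and $\kappa_2$. For $q=0$ the second component is zero.

On $\Sigma$ we have $f'=\dot x^{-1}\partial_sf$. So the first component of $\gamma\phi$ is obtained from $f|_\Sigma$ by an elliptic differential operator of order $|q|$, and the second by an operator of lower order. By (8.4),
$$t[f]:=\langle\Xi\gamma\phi,\gamma\phi\rangle=\langle\mathcal Af,f\rangle_{L^2(\Sigma)}$$
for a formally self-adjoint pseudodifferential operator $\mathcal A$. It is elliptic of order $2|q|$ on non-critical curves and of order $2|q|+1$ on critical curves. Its principal symbol is positive on $\partial K_+$ and negative on $\partial K_-$.

Condition (a) of Proposition 7 therefore holds with $k=|q|+1$. Gårding's inequality gives
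$$\pm t[f]\ge C^{-1}\|f\|_{L^2(\partial K_\pm)}^2-C\|f\|_{H^{-1}(\partial K_\pm)}^2-C\|f\|_{C^k(K_\mp)}^2 .$$
Restrict to the cofinite subspace on which sufficiently many low Fourier coefficients of $f$ vanish on each curve. There the first term absorbs the second. For $f\in\mathcal P_n$, (7.1) gives
$$\|f\|_{L^2(\partial K_\pm)}\ge C^{-1}n^{-1}\|f\|_{K_\pm},\qquad\|f\|_{C^k(K_\mp)}\le Cn^{2k}\|f\|_{K_\mp}.$$
This proves (b), and Proposition 7 completes the proof. ∎
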